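\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\pr}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\1}{\mathbf 1}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sh}{\mathrm{Sh}}

\title{How much noise hides Adam? The threshold to second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
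A uniform attachment tree on $n$ vertices is observed without labels, together with the edges of an independent Erd\H{o}s--R\'enyi graph $\G(n,\lambda/n)$. Devroye, Lugosi and Maitra showed that the root has confidence sets of bounded size when $\lambda=o(\log n)$, and asked where this stops being true. We prove that the transition takes place at
\[
\lambda=\tfrac12(\log n)^2-(\log n)^{3/2}\exp\Big(\big(\tfrac12+o(1)\big)\sqrt{\log\log n\cdot\log\log\log n}\Big).
\]
Below this value the noise asymptotically costs nothing: for every $K$, the best list of $K$ vertices succeeds as often as it does in the noiseless tree. Above it, a list needs $n^{1-o(1)}$ vertices to have a non-vanishing chance of containing the root.
\end{abstract}

\section{Introduction}

Network archaeology asks what a single snapshot of a growing network reveals about its history. The basic problem is to find the first vertex, which has been studied since the work of Haigh \cite{Haigh} and of Shah and Zaman \cite{SZ}. For the uniform attachment tree, Bubeck, Devroye and Lugosi \cite{BDL} constructed confidence sets that miss the root with probability at most $\eps$ and whose size depends on $\eps$ alone. They also showed that, for small $\eps$, the size must be at least $\exp(c\sqrt{\log(1/\eps)})$. Crane and Xu \cite{CX1} identified the optimal procedure, and Addario-Berry, Fontaine, Khanfir, Langevin and T\^etu \cite{AFKLT} proved that it needs only $\exp(C\sqrt{\log(1/\eps)})$ vertices.

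Less is known when the observation is corrupted. In the model of Crane and Xu \cite{CX2}, the edges of the tree are mixed with those of an Erd\H{o}s--R\'enyi graph of average degree $\lambda$. Devroye, Lugosi and Maitra \cite{DLM} proved a conjecture of Crane and Xu by constructing confidence sets of size $O(\log(1/\eps)/\eps)$ whenever $\lambda=o(\log n)$. Bhamidi and Sakanaveeti \cite{BS} gave a different construction of bounded confidence sets for constant $\lambda$. Two questions are raised in \cite{DLM}: at which noise level does root finding become impossible, and can the noiseless size $\exp(C\sqrt{\log(1/\eps)})$ be attained in the presence of noise?

This paper answers both. We locate the threshold up to an error of $(\log n)^{3/2+o(1)}$, and then determine the size of the correction term on the finer scale $\exp\sqrt{\log\log n\cdot\log\log\log n}$, including the constant in the exponent. The correction is negative, so that the root is already lost at the value $\frac12(\log n)^2$ suggested by a second moment computation. Below the threshold we recover the optimal error probability of the noiseless problem.

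Several of our tools have precedents. Likelihood ratio recursions on Poisson trees are used for graph alignment by Ganassali, Massouli\'e and Lelarge \cite{GML}, and other trees planted in sparse random graphs are studied by Massouli\'e, Stephan and Towsley \cite{MST}. The combination of fractional moments with a change of measure comes from the work of Derrida, Giacomin, Lacoin and Toninelli \cite{DGLT} on the shift of the critical point in pinning models. Our reference densities are based on Shtarkov's normalized maximum likelihood \cite{Sht}. The last step of our estimator uses exchangeability of subtrees, as in \cite{DLM}.

\subsection{Model definition and main results}

\begin{definition}
The \emph{uniform random recursive tree} $T=T_n$ has vertex set $[n]$ and root $1$. Each $j\ge2$ is joined to a parent chosen uniformly from $[j-1]$, independently for different $j$. The \emph{noisy tree} is $H=T\cup G$, where $G=\G(n,p)$ is independent of $T$ and $p=\lambda/n$. The statistician sees $H$ after a uniformly random relabeling of the vertices, and may use extra randomness.
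\end{definition}

Let $e_n(K)$ be the smallest probability of missing the root with a set of $K$ vertices when there is no noise. Since the statistician can always add noise, no procedure based on $H$ does better than $e_n(K)$. For real $c$, put
\[
\lambda_n(c)=\tfrac12(\log n)^2-(\log n)^{3/2}\exp\Big(c\sqrt{\log\log n\cdot\log\log\log n}\Big).
\]

\begin{theorem}\label{thm:main}
Let $c$ be a constant.
\begin{itemize}
\item[(i)] Suppose that $c>1/2$ and $\lambda\le\lambda_n(c)$. There is a procedure, depending only on $n$ and $c$, that orders the vertices of the observed graph in such a way that
\[
\sup_{K\ge1}\big|\pr(\text{the root is not among the first $K$ vertices})-e_n(K)\big|\to0 .
\]
\item[(ii)] Suppose that $c<1/2$ and $\lambda\ge\lambda_n(c)$. Then every procedure that outputs at most $n\exp(-(\log n)^{0.9})$ vertices includes the root with probability tending to $0$.
\end{itemize}
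\end{theorem}

Part (i) transfers the noiseless bounds of \cite[Theorem 1.1]{AFKLT} and \cite{BDL}, quoted above, to the noisy model.

\begin{corollary}
In the setting of Theorem \ref{thm:main}(i), the smallest size of a confidence set with asymptotic error probability at most $\eps$ is $\exp(\Theta(\sqrt{\log(1/\eps)}))$ as $\eps\to0$.
\end{corollary}

\begin{remark}
For any fixed $b>0$, root finding is thus possible at $\lambda=\frac12(\log n)^2-(\log n)^{3/2+b}$, and impossible at $\lambda=\frac12(\log n)^2-(\log n)^{3/2}(\log\log n)^b$.
\end{remark}

We give an informal outline of the proof. Call $\log(n/j)$ the age of vertex $j$, so that the root has age $\ell=\log n$, and let $L=\log\ell$. Consider the likelihood ratio of the neighborhood of a vertex of age $u$ against that of a typical vertex. The inner product of two such ratios approximately solves
\[
f(u,v)=\exp\Big(\frac1\lambda\int_0^u\!\!\int_0^vf\Big),\qquad\text{that is,}\qquad f(u,v)=\Big(1-\frac{uv}{2\lambda}\Big)^{-2}.
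\]
The second moment therefore explodes at age $t=\sqrt{2\lambda}$. However, it stops describing typical neighborhoods slightly earlier. At age $t-\sqrt\ell\,e^y$, the logarithm of the ratio is close to a Gaussian of variance $L-2y$. In the configurations that carry the second moment, about $\sqrt L$ children are of a comparable age, and each has a probability of about $e^{-2y^2/L}$ of being so conspicuous that the Gaussian approximation fails. These two quantities balance at $y_*=\frac12\sqrt{L\log L}$. As a result, old vertices become visible only at age $t+\sqrt\ell\,e^{(1+o(1))y_*}$, and equating this with $\ell$ gives the threshold.

For part (i), we follow the recursion for as long as it is reliable and turn it into a local test. The test selects only very old vertices. These determine a subtree of $T$, to which we apply a weighted rumor centrality. For part (ii), a local analysis is not enough, since $T$ spans the graph. We compare the true tree with a sample from the posterior, expand according to their common part at the root, and bound a fractional moment of the resulting sum.

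\paragraph{Notation.} We write $T_k$ for the restriction of $T$ to $[k]$, and $T(v)$ for the set consisting of $v$ and its descendants. For a graph $\Gamma$, the graph $\Gamma-S$ is obtained by deleting the vertices in $S$, and $\Gamma[v]$ is the rooted tree of self-avoiding paths that start at $v$. A function on rooted trees is \emph{increasing} if it cannot decrease when vertices are added. All inequalities are claimed for large $n$, and $C$ denotes constants that may change from line to line.

\paragraph{Organization of the rest of the paper.} Section \ref{sec:prelim} contains preliminary results. In Section \ref{sec:score} we construct a local score, which is used in both halves of the proof. Parts (i) and (ii) of Theorem \ref{thm:main} are proved in Sections \ref{sec:upper} and \ref{sec:lower}. Section \ref{sec:disc} lists what remains open.

\section{Preliminary results}\label{sec:prelim}

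\subsection{Ages and parameters}

The \emph{age} of $j\in[n]$ is $a(j)=\sum_{i=j+1}^n1/(i-1)=\log(n/j)+O(1)$. Fix $\delta\in(0,1/10)$, and let
\[
\ell=\log n,\qquad L=\log\ell,\qquad y_*=\tfrac12\sqrt{L\log L},\qquad t=\sqrt{2\lambda}.
\]
We will reduce both parts of the theorem to values of $\lambda$ with $\ell-\ell^{2/3}\le t\le\ell$, and we assume these inequalities throughout. Set
\begin{gather*}
y_0=(1+\delta/2)y_*,\qquad s_0=\sqrt\ell\,e^{y_0},\qquad t_0=\lfloor t-s_0\rfloor,\qquad n_0=\#\{j:a(j)>t_0\},\\
d=\lceil\sqrt\ell\,\rceil,\qquad r=\lfloor\ell^{3/4}\rfloor,\qquad\gamma=e^{-\sqrt L},\qquad\sigma^2=L-2y_0 .
\end{gather*}
Note that $s_0-O(1)\le\log n_0\le2\ell^{2/3}$. Also, $e^{y_*}$ and $1/\gamma$ are $\ell^{o(1)}$ but exceed every power of $L$.

For $\Lambda>0$ and $uv<\Lambda^2$, let $f_\Lambda(u,v)=(1-uv/\Lambda^2)^{-2}$. Direct integration gives
\begin{equation}\label{eq:f}
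\int_0^vf_\Lambda(u,v')\,dv'=\frac v{1-uv/\Lambda^2},\qquad
\frac2{\Lambda^2}\int_0^u\!\!\int_0^vf_\Lambda=\log f_\Lambda(u,v).
\end{equation}
If $\Lambda\sim\ell$, both $u$ and $v$ are within $\ell^{1/2+o(1)}$ of $\Lambda$, and $2\Lambda-u-v\ge\sqrt\ell$, then
\begin{equation}\label{eq:near}
1-uv/\Lambda^2=(1+o(1))(2\Lambda-u-v)/\ell .
\end{equation}

\subsection{Degrees, edge counts and short cycles}

\begin{lemma}\label{lem:basic}
The following hold with high probability.
\begin{itemize}
\item[(G1)] The degrees in $T$ are at most $4\ell$, their eighth powers sum to at most $nL$, and $T_{n_0}$ has height at most $r/2$.
\item[(G2)] The vertices within distance $r$ of $[n_0]$ in $H$ induce a tree.
\item[(G3)] Every set of $k$ vertices spans $pk^2/2\pm6\ell k$ edges of $H$, for every $k$.
\end{itemize}
\end{lemma}

\begin{proof}
The number of children of $j$ is a sum of independent Bernoulli variables with total mean $a(j)$. Chernoff's bound gives the first claim in (G1). The second follows from Markov's inequality, since $\sum_j(1+a(j))^8=O(n)$. The third holds because the height of $T_k$, divided by $\log k$, tends to $e$ in probability \cite{Pittel}.

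For (G2), condition on a tree $T$ satisfying (G1). If (G2) fails, there is a walk of length at most $2r+1$, with distinct edges, that starts in $[n_0]$ and ends upon its first return to $[n_0]$ or to one of its own vertices. The closed part of this walk uses an edge outside $T$. Each step along $T$ can be chosen in at most $4\ell$ ways, and each other step contributes a factor $np$ to the expected number of walks. The last step outside $T$ is an exception: its endpoint is within distance $2r$, in $T$, of $[n_0]$ or of an earlier vertex. The expected number of walks is therefore at most $n_0(n_0+2r)p\,\ell^{O(r)}=n^{-1+o(1)}$.

By Bernstein's inequality, the number of edges of $G$ in a given $k$-set deviates from its mean by more than $4\ell k$ with probability at most $2\exp(-\min(16n,3\ell k))$. There are at most $\min(2^n,n^k)$ such sets, and $T$ adds fewer than $k$ edges to each. This proves (G3).
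\end{proof}

\subsection{Coupling with a branching process}

We use a branching process in which every individual has a type in $[n]$ and is either \emph{descending} or \emph{free}. An individual of type $j$ has, independently,
\begin{itemize}
\item a Poisson$(\lambda)$ number of \emph{noise children}, which are free and have independent uniform types;
\item for each $i>j$, a Poisson$(1/(i-1))$ number of descending children of type $i$;
\item if it is free and $j>1$, one \emph{extra child}, which is free and has a uniform type in $[j-1]$.
\end{itemize}
The extra child represents the parent in $T$. Let $Q$ be the law of the tree of a free individual of uniform type, with all marks erased. For $0\le u\le a(1)$, let $P_u$ be the corresponding law for a descending individual whose type is the smallest $j$ with $a(j)\le u$. Write $\bar u=a(j)\in(u-1,u]$ for this $j$, and abbreviate $\E_{P_u}$ to $\E_u$.

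Under $P_u$, the subtrees $x$ at the children of the root form a Poisson process with intensity $\lambda Q+\int_0^{\bar u}P_w\,dw$. Thus $P_u$ is stochastically increasing in $u$, and for bounded $g$,
\begin{equation}\label{eq:laplace}
\E_u\prod_x(1+g(x))=\exp\Big(\lambda\E_Qg+\int_0^{\bar u}\E_wg\,dw\Big).
\end{equation}
Start from a uniform type and pass to the extra child $k$ times. Since $a(1)\le1+\ell$, induction on $k$ gives
\begin{equation}\label{eq:chain}
\pr(\text{the resulting type is }i)\le(1+\ell)^k/n\qquad\text{for every }i .
\end{equation}

Let $n_*=\exp(\sqrt\ell\,e^{y_0/2})$, and let $H^{(j)}$ be the union of $G$ with the forest obtained from $T$ by deleting the edge from $j$ to its parent.

\begin{lemma}\label{lem:couple}
Cut all trees at depth $d+3$. Each of the following couplings succeeds with probability at least $1-e^{-\sqrt\ell}$.
\begin{itemize}
\item[(i)] For $j\ge n_*$, the tree $H^{(j)}[j]$ equals a tree of law $P_{a(j)}$, and its vertices other than $j$ have labels greater than $\min(j,\sqrt n)$.
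\item[(ii)] For independent uniform vertices $v,v'$, the trees $H[v]$ and $H[v']$ equal two independent trees of law $Q$.
\end{itemize}
\end{lemma}

\begin{proof}
The branching trees have expected size at most $(2\lambda)^{d+4}$. They therefore have at most $N=\exp(\sqrt\ell L^2)$ vertices, except with probability $\exp(-\sqrt\ell L^2/2)$. By \eqref{eq:chain}, all free individuals have types above $\sqrt n$, except with probability $n^{-1/2+o(1)}$. In that case all types are at least $n_*$.

Explore the graph breadth first. To process a vertex $x$, reveal its edges in $G$, its children in $T$, and, if it is free, its parent. A vertex is declared descending if it is found as a child, and free otherwise. Suppose that at most $N$ vertices have been found so far, all distinct and at least $n_*$. Given the past, each undiscovered $i>x$ is independently a child of $x$ with probability $1/(i-1-k_i)$, where $k_i\le N$ counts the processed vertices below $i$. The parent of a free $x$ is uniform among the unprocessed elements of $[x-1]$, and the unrevealed pairs are independently in $G$ with probability $p$.

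The law of the new neighbors is thus within $O(N/n_*)$, in total variation, of the offspring law of the branching process. The probability that some vertex is found twice in this step is also $O(N/n_*)$. Summing over at most $N$ steps gives $O(N^2/n_*)=o(e^{-\sqrt\ell})$.
\end{proof}

\section{A local score for old vertices}\label{sec:score}

\begin{proposition}\label{prop:score}
There is an increasing function $\phi$ on rooted trees, with values in $[0,\gamma]$ and depending only on the first $d$ generations, such that
\[
\lambda\E_Q\phi^2\le\sigma^2,\qquad
\sigma^2-2\le\int_0^{t_0}\E_w\phi\,dw\le\sigma^2,\qquad
\E_w\phi\ge\frac1{2s_0}\quad(w\ge t_0).
\]
\end{proposition}

We write $\phi_\Gamma(v)=\phi(\Gamma[v])$. This quantity is increasing in the graph $\Gamma$.

\subsection{Construction}

Let $\beta=2y_0/L$ and $B=\ell^{5/\beta}$. For integers $0\le u\le t_0$, start from $h^0_u=1$ and define
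\[
M^g_u=\sum_{u'=0}^{u-1}h^g_{u'},\qquad
\Pi^{g+1}_u=e^{-u}\prod_x\Big(1+\frac{M_u^g(x)}\lambda\Big),\qquad
h^{g+1}_u=\frac{\min(\Pi_u^{g+1},B)}{\E_Q\min(\Pi_u^{g+1},B)} .
\]
The product runs over the subtrees at the children of the root. These functions are increasing, and $\E_QM_u^g=u$. The score is
\[
\phi=\min\big(M^d_{t_0}/\lambda,\ \gamma\big).
\]

In this section we put $\Lambda=t-\sqrt\ell\,e^{y_0/2}$, $f=f_\Lambda$ and $A=t^2/\Lambda^2$. Then $A-1\sim2e^{y_0/2}/\sqrt\ell$ and $(A/\lambda)\int_0^u\int_0^vf=\log f(u,v)$. Let
\[
F=f(t_0,t_0),\qquad k(w)=\frac1\lambda\int_0^{t_0}f(w,u)\,du,\qquad\zeta=4\big(F^{(1+\beta)/2}k(t_0)\big)^\beta .
\]
By \eqref{eq:f} and \eqref{eq:near}, we have $F\sim e^{\sigma^2}/4$ and $k(t_0)\sim1/s_0$. Therefore
\[
\zeta\le4\exp(-2\beta y_0+\beta^2L/2)=4\exp(-2y_0^2/L)\le4L^{-(1+\delta)/2}.
\]
Since $1/\beta\le\sqrt L$ and $\gamma^{-\beta}=L^{o(1)}$, it follows that
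\begin{equation}\label{eq:zeta}
\zeta/(\beta\gamma^\beta)\to0 .
\end{equation}
This is where we use that $y_0$ exceeds $y_*$. Finally, $k'=\lambda k^2/\Lambda^2\ge k^2/2$, and so
\begin{equation}\label{eq:kint}
\int_0^{t_0}k(w)^{1+\beta}\,dw\le2k(t_0)^\beta/\beta .
\end{equation}

\subsection{Moment bounds}

Let $D=\sqrt\ell\,e^{y_0/4}$. Take a fixed rooted tree in which every vertex has at most $D$ children, and attach to each vertex an independent Poisson$(\lambda)$ number of independent $Q$-trees. Let $\cY$ be the set of laws obtained in this way.

On the first $d$ generations, $Q$ agrees with a mixture of laws in $\cY$ outside an event of probability $e^{-\sqrt\ell}$. To see this, condition on the individuals reached from the root without passing through a noise child. By \eqref{eq:chain}, their ages are all at most $D/4$, except with probability $C(1+\ell)^{d+1}e^{-D/4}$. An individual of such an age has more than $D$ children other than noise children with probability at most $e^{-D/2}$. A union bound over $2D^d$ individuals finishes the argument, because $dL=o(D)$.

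Define $f_0=1$ and $f_{g+1}(u,v)=\exp\big((A\lambda)^{-1}\int_0^u\int_0^vf_g\big)$.

\begin{lemma}\label{lem:moments}
For $g\le d$, integers $u,u'\in[0,t_0]$ and real $v\in[0,t_0]$,
\begin{itemize}
\item[(a)] $\E_Yh^g_u\le2$ and $\E_Yh^g_uh^g_{u'}\le Af(u,u')$ for every $Y\in\cY\cup\{Q\}$;
\item[(b)] $\E_vh^g_u\le Af(v,u)$ and $\E_v(h^g_u)^{1+\beta}\le2\big(F^{\beta/2}f(v,u)\big)^{1+\beta}$;
\item[(c)] $\E_vh^g_u\ge A^{-1}f_g\big((v-g)_+,(u-g)_+\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
The case $g=0$ is clear. Assume the claims for $g$, and write $M=M^g$, $\Pi=\Pi^{g+1}$ and $h=h^{g+1}$. Since $f$ is increasing in both arguments, we may bound sums of $f$ by integrals. Thus (a) gives
\begin{equation}\label{eq:MM}
\E_YM_u\le2\ell,\qquad\E_YM_uM_{u'}\le\lambda\log f(u,u')\le\lambda L\qquad(Y\in\cY\cup\{Q\}).
\end{equation}

(a) Let $Y\in\cY$. The noise children of the root, together with the factors $e^{-u}$ and $e^{-u'}$, contribute exactly $1$ to $\E_Y\Pi_u$. They contribute $\exp(\E_QM_uM_{u'}/\lambda)\le f(u,u')$ to $\E_Y\Pi_u\Pi_{u'}$. By \eqref{eq:MM}, each of the at most $D$ remaining children contributes a factor between $1$ and $1+O(1/\ell)$. Hence
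\[
1\le\E_Y\Pi_u\le1+O(D/\ell),\qquad\E_Y\Pi_u\Pi_{u'}\le(1+O(D/\ell))f(u,u').
\]
Now use $\min(\Pi,B)\ge\Pi-\Pi^2/B$, the mixture representation of $Q$, and $B^2e^{-\sqrt\ell}=o(1/\ell)$. They show that the denominator in the definition of $h_u$ is $1+O(D/\ell)$. As $D/\ell=o(A-1)$, claim (a) follows.

(b) By \eqref{eq:laplace},
\begin{equation}\label{eq:mean}
\E_v\Pi_u=\exp\Big(\frac1\lambda\int_0^{\bar v}\E_wM_u\,dw\Big)\le f(v,u),
\end{equation}
which gives the first bound. By Minkowski's inequality and the induction hypothesis,
\begin{equation}\label{eq:mink}
\E_w(M_u/\lambda)^{1+\beta}\le4F^{\beta(1+\beta)/2}k(w)^{1+\beta}=\zeta\,k(t_0)^{-\beta}k(w)^{1+\beta}.
\end{equation}
For $x\ge0$, the quantity $(1+x)^{1+\beta}-1-(1+\beta)x$ is bounded both by $\beta(1+\beta)x^2/2$ and by $x^{1+\beta}$. In \eqref{eq:laplace}, use the first bound for noise children and the second for descending children. Together with \eqref{eq:kint} and \eqref{eq:MM}, this gives
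\[
\E_v\Pi_u^{1+\beta}\le F^{\beta(1+\beta)/2}f(v,u)^{1+\beta}e^{2\zeta/\beta}.
\]
The last factor tends to $1$ by \eqref{eq:zeta}, which proves (b).

(c) We have just shown that $\E_v\Pi_u^{1+\beta}\le2\ell^2$. Since $\E_v\Pi_u\ge1$,
\[
\E_v\min(\Pi_u,B)\ge\E_v\Pi_u-B^{-\beta}\E_v\Pi_u^{1+\beta}\ge(1-1/\ell)\E_v\Pi_u .
\]
So $\E_vh_u\ge A^{-1}\E_v\Pi_u$. By the induction hypothesis and $\bar v>v-1$, the exponent in \eqref{eq:mean} is at least $(A\lambda)^{-1}\int_0^{(v-g-1)_+}\int_0^{(u-g-1)_+}f_g$. This proves (c).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:score}]
Let $M=M^d_{t_0}$. The two upper bounds follow from Lemma \ref{lem:moments}(a) and (b), since $\log F\le\sigma^2$.

For the lower bounds, let $\Lambda'=t\sqrt A$. By induction and \eqref{eq:f}, $f_g$ is a power series in $x=uv/\Lambda'^2$, with nonnegative coefficients, that agrees with $f_{\Lambda'}=\sum_j(j+1)x^j$ up to degree $g$. On $[0,t_0]^2$ we have $x^d\le\exp(-e^{y_0})$. Thus $f_g\ge f_{\Lambda'}-o(1)$ there when $g\ge d$. Both $d$ and $\Lambda'-t$ are $o(s_0)$. With $\tau=t_0-d-1$, Lemma \ref{lem:moments}(c) and \eqref{eq:near} therefore give
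\[
\int_0^{t_0}\frac{\E_wM}\lambda\,dw\ge\log f_{d+1}(\tau,\tau)\ge\log F-o(1),\qquad
\frac{\E_{t_0}M}\lambda\ge\frac1{A\lambda}\int_0^\tau f_d(\tau,u)\,du\ge\frac{1-o(1)}{s_0}.
\]
Finally, $M/\lambda-\phi\le\gamma^{-\beta}(M/\lambda)^{1+\beta}$. By \eqref{eq:mink}, \eqref{eq:kint} and \eqref{eq:zeta}, replacing $M/\lambda$ by $\phi$ costs $o(1)$ in the first bound and $o(1/s_0)$ in the second. To finish, note that $\log4<2$ and that $\E_w\phi$ increases with $w$.
\end{proof}

\section{Root finding below the threshold}\label{sec:upper}

In this section we prove Theorem \ref{thm:main}(i). Until the final proof, we take
\begin{equation}\label{eq:tupper}
t=\ell-\sqrt\ell\,e^{(1+\delta)y_*}.
\end{equation}

\subsection{Filtering}

\begin{definition}
A rooted tree passes \emph{test $0$} if $\sum_x\phi(x)\ge\lambda\E_Q\phi+L^2$, where $x$ runs over the subtrees at the children of the root. It passes \emph{test $i+1$} if at least $d+1$ of these subtrees pass test $i$. Let $U=U(H)$ be the set of vertices $v$ for which the ball of radius $d+3$ around $v$ induces a tree that, rooted at $v$, passes test $2$.
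\end{definition}

\begin{proposition}\label{prop:filter}
With high probability, no $j>n_0$ is the root of a subtree of $H$ that passes test $2$. In particular $U\subseteq[n_0]$. Moreover, $|U|\ge n_0^{1-o(1)}$ with high probability.
\end{proposition}

\begin{proof}
Let $\Sigma=\sum_x\phi(x)-\lambda\E_Q\phi$. Let $A_i(j)$ be the event that some subtree of $H$ rooted at $j$ passes test $i$, and put $\varrho_i=\max_{j>n_0}\pr(A_i(j))$.

If $j>n_0$, then $a(j)\le t_0$. In this case \eqref{eq:laplace} and Proposition \ref{prop:score} give $\E_{a(j)}e^\Sigma\le e^{3L}$. The edge from $j$ to its parent contributes at most $1$ to $\Sigma$. So Lemma \ref{lem:couple}(i) yields
\[
\varrho_0\le e^{-L^2+1+3L}+e^{-\sqrt\ell}\le e^{-L^2/2}.
\]

On $A_{i+1}(j)$ there are $d$ distinct vertices $w$, each a neighbor of $j$ in $G$ or a child of $j$ in $T$, for which $A_i(w)$ holds. The $d$ edges and the $d$ subtrees involved are pairwise edge-disjoint. An edge is certified either by its indicator in $G$ or by the parent choice of its larger endpoint, and distinct edges use distinct variables. These $2d$ events thus occur disjointly. Reimer's inequality \cite{Reimer} states that, in a finite product space, the probability of disjoint occurrence is at most the product of the probabilities. Hence
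\[
\varrho_{i+1}\le\max_{j>n_0}\Big(\sum_w\Big(p+\frac{\1\{w>j\}}{w-1}\Big)\pr(A_i(w))\Big)^d\le(2\lambda\varrho_i+pn_0)^d .
\]
It follows that $\varrho_1\le\exp(-\sqrt\ell L^2/3)$ and $\varrho_2\le n^{-2}$. This proves the first claim.

Next, let $s'=6L^2s_0$. If $a(j)\ge t_0+s'$, then $\int_{t_0}^{a(j)}\E_w\phi\,dw\ge3L^2$. By \eqref{eq:laplace},
\[
\E_{a(j)}e^{-\Sigma}\le\exp\big(\sigma^2/2-3(1-\gamma)L^2\big),
\]
so test $0$ is passed with probability $1-o(1)$. If $a(j)\ge t_0+2s'+1$, the number of children passing test $0$ is Poisson with mean at least $s'/2$, which is much larger than $d$. Test $1$ is then passed with probability $1-o(1)$. The same argument applies to test $2$ when $a(j)\ge t_0+3s'+2$.

Let $n_1$ be the number of $j$ satisfying this last inequality. By \eqref{eq:tupper}, we have $s'=o(\log n_0)$, and so $n_1=n_0^{1-o(1)}$. By Lemma \ref{lem:couple}(i) and (G2), each $j\in(n_1/2,n_1]$ belongs to $U$ with probability $1-o(1)$, uniformly in $j$. Markov's inequality gives $|U|\ge n_1/4$ with high probability.
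\end{proof}

\subsection{Subtree proportions}

For fixed $v$, the proportion $|T(v)|/n$ converges almost surely to a limit $x_v$, as in a P\'olya urn. The set $U$ estimates this limit consistently.

\begin{lemma}\label{lem:prop}
For each fixed $v$, the ratio $\hat x_v=|U\cap T(v)|/|U|$ converges to $x_v$ in probability.
\end{lemma}

\begin{proof}
Let $k=\lfloor\sqrt{n_0}\rfloor$, and let $\widetilde T$ be the forest obtained from $T$ by deleting the edges of $T_k$. Put $\widetilde U=U(\widetilde T\cup G)$. By Proposition \ref{prop:filter}, we may assume that $U$ and $\widetilde U$ are contained in $[n_0]$. They can differ only within distance $d+3$ of $[k]$. By (G1) and (G2), they differ in at most $k(4\ell+1)^{d+3}=n_0^{1/2+o(1)}=o(|U|)$ vertices.

For $j\le k$, let $Y_j$ be the number of vertices of $\widetilde U$ in the component of $j$ in $\widetilde T$. The vector $(Y_j)$ is exchangeable and independent of $T_k$. The sizes of these components within $[n_0]$ form a uniformly random composition of $n_0$ into $k$ parts. Hence $\max_jY_j\le n_0^{2/3}=o(|\widetilde U|)$ with high probability.

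Let $J=T(v)\cap[k]$. Given $J$ and the multiset of the $Y_j$, the ratio $\sum_{j\in J}Y_j/|\widetilde U|$ has mean $|J|/k$ and variance at most $\max_jY_j/|\widetilde U|$. Since $|J|/k\to x_v$, the lemma follows.
\end{proof}

\subsection{Finding the root among the selected vertices}

For a tree with weights on its vertices, let $\psi(v)$ be the product, over $w\ne v$, of the weight of the subtree of $w$ when the tree is rooted at $v$. Take $T$ with unit weights. The number of increasing labelings that start at $v$ is then $(n-1)!/\psi(v)$, and the posterior probability of $v$ is proportional to this number. So the $K$ vertices with smallest $\psi$ attain the error $e_n(K)$; see \cite{CX1}.

Our procedure forms the union $\widehat T$ of the shortest paths of length at most $r$ between vertices of $U$. By (G1), (G2) and Proposition \ref{prop:filter}, with high probability $\widehat T$ is the smallest subtree of $T$ that contains $U$. Give weight $1$ to the vertices of $U$ and weight $0$ to the others. List the vertices of $\widehat T$ by increasing $\psi$, and then list the remaining vertices.

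\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
First assume \eqref{eq:tupper}. We show that, with high probability, the root has the same position in our list as in the optimal noiseless list. For either weighted tree, let $\xi_w$ be the fraction of the weight that lies in $T(w)$. Moving the root of the tree one edge at a time gives
\begin{equation}\label{eq:ratio}
\frac{\psi(1)}{\psi(v)}=\prod_w\frac{\xi_w}{1-\xi_w},
\end{equation}
where $w\ne1$ runs over the path from $1$ to $v$. Let $\varpi(v)$ be this product with $x_w$ in place of $\xi_w$. Since $0<x_w<1$ for $w\ge2$, Lemma \ref{lem:prop} shows that any fixed vertex lies in $\widehat T$ with high probability, and that \eqref{eq:ratio} converges to $\varpi(v)$ for both trees.

Given $T_k$, the limiting fractions of the $k$ components left by deleting the edges of $T_k$ are uniformly distributed on the simplex. This has two consequences. First, $\varpi(v)\ne1$ almost surely for $v\ne1$. Second, the largest fraction $\eta_k$ decreases to $0$ almost surely.

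Once $\eta_k<1/2$, every $v>k$ has $\varpi(v)$ smaller than the value at its parent. Therefore $\varpi^*=\sup_v\varpi(v)$ is almost surely finite. Choose $k$ such that $\varpi^*\eta_k/(1-\eta_k)<1$ with probability close to $1$. On this event, with high probability and for both trees, \eqref{eq:ratio} is less than $1$ at all $v>k$. At each $2\le v\le k$, it lies strictly on the same side of $1$ as $\varpi(v)$. The two positions of the root thus agree, which proves the claim under \eqref{eq:tupper}.

Now let $\lambda\le\lambda_n(c)$ with $c>1/2$. Choose $\delta<2c-1$, and let $\lambda'=t^2/2$ with $t$ as in \eqref{eq:tupper}. Then $\lambda\le\lambda'-1$. Sample an independent integer $N$ distributed as the number of edges of $T\cup\G(n,\lambda'/n)$. With high probability $H$ has at most $N$ edges, and we add uniformly random new edges until there are $N$. Given $T$ and the number of edges, the edges outside $T$ form a uniformly random set. The resulting model is therefore within $o(1)$, in total variation, of the one with parameter $\lambda'$.
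\end{proof}

\section{Root finding fails above the threshold}\label{sec:lower}

In this section we prove Theorem \ref{thm:main}(ii). Put
\[
y_1=(1-2\delta)y_*,\qquad y_2=(1-3\delta/2)y_*,\qquad y_3=(1-\delta)y_*,\qquad s_i=\sqrt\ell\,e^{y_i}.
\]
Given $c<1/2$, choose $\delta$ so that $1-2\delta>2c$. Then $(\ell-s_1)^2/2\le\lambda_n(c)$. The statistician can add noise, so it suffices to treat the case
\[
t=\ell-s_1 .
\]

\subsection{Good histories}

Let $V$ be the observed vertex set. A \emph{history} $\omega$ consists of a bijection from $[n]$ to $V$, which gives each vertex a \emph{rank}, and a recursive tree on the ranks. Each history has prior probability $\pi=1/(n!(n-1)!)$. Writing $T_\omega$ for its tree on $V$, the density of $H$ with respect to $\G(n,p)$ is
\[
\cZ(H)=\sum_\omega\pi\,p^{-(n-1)}\1\{T_\omega\subseteq H\},
\]
and the posterior probability of $\omega$ is its term divided by $\cZ(H)$.

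In the next definition, vertices are identified with their ranks in $\omega$. Call $v\le n_0$ \emph{bad} if
\[
W_v:=\sum_{w>n_0,\ w\text{ a child of }v}\phi_{H-[n_0]}(w)<\sigma^2-3 .
\]
The pair $(\omega,H)$ is \emph{good} if $T_\omega\subseteq H$, conditions (G1)--(G3) hold, and
\begin{itemize}
\item[(G4)] $p\sum_w\phi_H(w)^2\le\sigma^2+1$;
\item[(G5)] in every subtree of $T_{n_0}$ that contains the root, at most a fraction $L^{-2}$ of the vertices are bad.
\end{itemize}

\begin{lemma}\label{lem:good}
The true pair $(\omega,H)$ is good with high probability.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:couple}(ii), the sum in (G4) has mean at most $\sigma^2+o(1)$ and variance $o(1)$.

For (G5), let $\theta=\gamma^{-1/2}$. By Lemma \ref{lem:couple}(i), we may replace $W_{n_0}$ by the sum $W$ of $\phi$ over the descending children under $P_{a(n_0)}$. Proposition \ref{prop:score} gives $\E e^{-\theta W}\le\exp(-\theta(1-\theta\gamma/2)(\sigma^2-2))$. So $n_0$ is bad with probability at most $e^{-\theta+\sigma^2/2}+e^{-\sqrt\ell}$.

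The vector $(W_v)_{v\le n_0}$ is exchangeable and independent of $T_{n_0}$. Hence, with high probability, at most a fraction $e^{-\theta/2}$ of $[n_0]$ is bad. Given its size and $T_{n_0}$, the bad set is uniformly distributed. Under (G1), at most $(4e\ell)^k$ subtrees with $k$ vertices contain the root. The conditional probability that (G5) fails is then at most $\sum_{k\ge1}(8e\ell)^k\exp(-\theta k/(2L^2))=o(1)$.
\end{proof}

\subsection{Reference densities}

We need lower bounds on $\cZ(H)$. If $\cR\ge0$ has mean at most $1$ under $\G(n,p)$, then $\E[\cR(H)/\cZ(H)]\le1$, so any such $\cR$ provides one. We choose $\cR$ to dominate what is left of a history when $m$ vertices at its root are removed.

Let $\Gamma$ be a graph, $\prec$ a linear order on its vertices, and $O$ a set of vertices, called \emph{orphans}. Insert $m$ \emph{phantoms} into the order, one of them in the first position. Let $N(w)$ be the number of phantoms before $w$, and let $1=j_1<\dots<j_m$ be the positions of the phantoms. Define
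\[
w_m(\prec,O)=\max\prod_{w\in O}N(w)\prod_{i=2}^m(j_i-1),\qquad
\Phi_m(\Gamma)=\sum_{\prec,O}w_m(\prec,O)\,p^{|O|}\prod_{w\notin O}D_w .
\]
Here the maximum is over the positions of the phantoms, and $D_w$ is the number of neighbors of $w$ that precede it. The sum is restricted to sets $O$ that leave at least $n(1-\ell^{-3/4})$ vertices of $\Gamma$ outside $O$.

For a nondecreasing sequence $N\in[m]^n$, let $\mathbf P_N$ be the law of the random subset of $[n]$ that contains each $i$ independently with probability $N_i/(N_i+i-1)$. Put
\[
\Sh_m=\sum_{O\subseteq[n]}\max_N\mathbf P_N(O),\qquad
\cR_m(H)=\frac{\Phi_m(H)}{n!\,(n+m-1)!\,p^n\,\Sh_m}.
\]
Under $\G(n,p)$, the $D_w$ are independent, and the one at position $i$ has mean $p(i-1)$. For any placement of the phantoms, $\prod_{i=1}^n(N_i+i-1)\prod_{i=2}^m(j_i-1)=(n+m-1)!$. It follows that $\cR_m$ has mean at most $1$ under $\G(n,p)$. By Markov's inequality, with probability at least $1-3/\ell$,
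\begin{equation}\label{eq:Zlower}
\cZ(H)\ge\frac1\ell\qquad\text{and}\qquad\cZ(H)\ge\frac{\cR_m(H)}{\ell m^2}\quad\text{for all }m\le n .
\end{equation}

\begin{lemma}\label{lem:sh}
For all $m\le n$, we have $m^2\,\Sh_m\le\exp(\ell^{0.85}+2\ell^{-3/5}m)$.
\end{lemma}

\begin{proof}
Let $\theta=\ell^{-4/5}/2$. Call $\lfloor\theta^{-1}\log N_i\rfloor$ the \emph{level} of $i$; there are $J=\lfloor\theta^{-1}\log m\rfloor+1$ possible levels. Split $[n]$ greedily into at most $3m\ell$ intervals, called cells, each of which is a singleton or satisfies $\sum m/i\le1$. The \emph{pattern} of $N$ records the cells on which the level is not constant, and the level on every other cell. Since $N$ is monotone, there are at most $(7m\ell)^J$ patterns.

Fix a pattern. The sum over $O$ of the maximum over $N$ with this pattern is bounded by a product of separate factors. Each of the at most $J$ non-constant cells contributes at most $\prod(1+m/i)\le e$.

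The other cells form at most $J$ intervals of constant level. On such an interval, write $N_i=N_0e^{u_i}$, where $u_i\in[0,\theta]$ is nondecreasing. Let $\xi_i$ be independent Bernoulli variables with means $q_i=N_0/(N_0+i-1)$. The likelihood ratio of $N$ against the constant $N_0$ is
\[
\prod_i\frac{e^{u_i\xi_i}}{1+q_i(e^{u_i}-1)}\le\exp\Big(\sum_iu_i(\xi_i-q_i)\Big)\le\max_j\exp\Big(\theta\sum_{i\ge j}(\xi_i-q_i)\Big),
\]
where the empty sum is allowed. The last step is summation by parts. By Doob's $L^2$ inequality, the right-hand side has mean at most $4\exp(\theta^2\sum_iq_i)$, and this bounds the factor of the interval.

Over all intervals, $\sum_iq_i\le2m\ell$. Therefore $\Sh_m\le(28em\ell)^J\exp(\ell^{-3/5}m)$. The logarithm of $m^2(28em\ell)^J$ is $O(\ell^{4/5}\log^2(m\ell))$. This is at most $\ell^{0.85}$ if $m\le\ell^2$, and at most $\ell^{-3/5}m$ otherwise.
\end{proof}

The next lemma says that adding a vertex multiplies $\Phi_m$ by almost $pn^2$ or more.

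\begin{lemma}\label{lem:insert}
Let $\Gamma$ be a graph on $k<n$ vertices that satisfies (G3) and $\Phi_m(\Gamma)>0$. Form $\Gamma^+$ by joining a new vertex $v$ to each vertex independently with probability $p$, and possibly to further vertices. Then
\[
\E\Big(\frac{pn^2\,\Phi_m(\Gamma)}{\Phi_m(\Gamma^+)}\Big)^2\le\exp(\ell^{-3/5}).
\]
\end{lemma}

\begin{proof}
Further edges only increase $\Phi_m(\Gamma^+)$, so we ignore them. Take a nonzero term $(\prec,O)$ of $\Phi_m(\Gamma)$, and identify vertices with their positions in $\prec$. The restriction on $O$ gives $k\ge n(1-\ell^{-3/4})$ and $|O|\le n\ell^{-3/4}$.

Insert $v$ after position $i$, either as an orphan or not. This does not decrease $w_m$, and it preserves the restriction on $O$. The two resulting terms add up to at least the original term times
\[
I_i=(\Delta_i+p)\prod_{j>i,\ j\notin O,\ j\sim v}(1+1/D_j),
\]
where $\Delta_i$ is the number of neighbors of $v$ in $[i]$. We use only the positions $n\ell^{-3/4}\le i\le k$. By Jensen's inequality, applied to the average over $(\prec,O)$ and $i$, it is enough to prove that
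\begin{equation}\label{eq:Ii}
\E I_i^{-2}\le\lambda^{-2}\big(1+O(n\ell^{-3/4}/i)\big).
\end{equation}
Indeed, there are $n(1-O(\ell^{-3/4}))$ such positions, and the error term averages to $O(\ell^{-3/4}L)$.

The two factors of $I_i$ are independent. The binomial variable $\Delta_i$ has mean $pi\ge\ell^{5/4}/3$. A second-order expansion on $\{\Delta_i\ge pi/2\}$ and Chernoff's bound on the complement give
\[
\E(\Delta_i+p)^{-2}\le(pi)^{-2}\Big(1+\frac C{pi}\Big)+p^{-2}e^{-pi/8}=(pi)^{-2}\Big(1+O\Big(\frac1{pi}\Big)\Big).
\]
Since $(1+1/D_j)^{-2}\le1-2/(D_j+2)$, the inverse square of the product has mean at most $e^{-2\Upsilon}$, where $\Upsilon=p\sum_{j>i,\,j\notin O}1/(D_j+2)$.

By (G3), $D_1+\dots+D_j=pj^2/2+O(\ell j)$. Summation by parts then gives
\[
\sum_{j>i}(D_j+2)/j^2=p\log(k/i)+O(\ell/i).
\]
Apply $1/x\ge2/(pj)-x/(pj)^2$ with $x=D_j+2$ to get
\[
\Upsilon\ge2\log\frac ki-O\Big(\frac{|O|+1}i\Big)-\log\frac ki-O\Big(\frac\ell{pi}\Big)\ge\log\frac ni-O\Big(\frac{n\ell^{-3/4}}i\Big).
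\]
This proves \eqref{eq:Ii}.
\end{proof}

\subsection{Overlaps and the change of measure}

From now on $\omega$ is the true history, $T=T_\omega$, and vertices are named by their ranks in $\omega$. Let $\omega'$ be another history with the same root, and let $T'=T_{\omega'}$. Their \emph{overlap} $S$ is the component of the root in $T\cap T'$. We write $m=|S|$.

Large overlaps are negligible. A forest with $j$ edges and $k\le j$ components, none of them an isolated vertex, has at most $n^k(4\ell)^j$ embeddings in a tree of maximum degree $4\ell$. It is thus contained in a uniformly relabeled copy of that tree with probability at most $(4e^2\ell/n)^j$. Let $Y_\infty$ be the part of the sum $\cZ(H)$ that comes from good pairs $(\omega',H)$ with the true root and $m>500n/\ell$. Given $\omega$, a term with $|T\cap T'|=j$ has mean at most $\pi p^{-j}$. Hence
\begin{equation}\label{eq:large}
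\E Y_\infty\le\sum_{j\ge499n/\ell}p^{-j}\binom nj\Big(\frac{4e^2\ell}n\Big)^j\le\sum_{j\ge499n/\ell}2^{-j}\le n^{-2}.
\end{equation}

Let $k_1$ and $k_2$ be the smallest ranks with ages at most $t-3s_1$ and $t-s_3$, respectively. Then $k_1<k_2<n_0$. We call the ranks in $(k_1,k_2]$ \emph{middle}, and we put $t_1=a(k_1)$ and $t_2=a(k_2)$.

Let $R$ range over the trees on subsets of $[k_1]$ that contain $1$ and whose labels increase away from $1$. Define $Y(R)=0$ unless $R\subseteq T$ and $(\omega,H)$ is good. In that case, let
\[
Y(R)=\sum_{\omega'}\frac{m^2\,\pi\,p^{-(n-1)}}{\cR_m(H)},
\]
summed over good pairs $(\omega',H)$ with the true root, $m\le500n/\ell$ and $S\cap[k_1]=R$. Put $Y=\sum_RY(R)$.

We will bound $\E Y^{1-\kappa}$, where $\kappa=1/\sqrt L$, by penalizing unusually informative noise. Write $\varphi=\phi_{H-[n_0]}$, and let $\cV$ be the event that $p\sum_{w>n_0}\varphi(w)^2\le\sigma^2+1$. This event is implied by (G4). On $\cV$, define for $v\le n_0$
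\[
X_v=\sum_{w>n_0}\big(\1\{vw\in H\setminus T\}-p\big)\varphi(w)+\Big(\sigma^2+1-p\sum_{w>n_0}\varphi(w)^2\Big)^{1/2}\,\mathcal N_v ,
\]
where the $\mathcal N_v$ are auxiliary independent standard Gaussians. Off $\cV$, set $X_v=0$. With $z=\sqrt L+y_3+y_0+1$, the penalty is
\[
\Xi_R=\sum_{v\in R}X_v+\sqrt L\cdot\#\{w\text{ middle}:\text{the parent of $w$ is in }R,\ X_w\ge\sigma^2+z\}.
\]

\begin{lemma}\label{lem:cost}
$\E\big[e^{(1-\kappa)\Xi_R}\1_{\cV}\mid R\subseteq T\big]\le\exp\big((\sigma^2/2+2)|R|\big)$.
\end{lemma}

\begin{proof}
Condition on $T$ and $H-[n_0]$, and assume $\cV$. The $X_v$ are then independent, and
\[
\E e^{X_v}\le\exp\big((1+\gamma)(\sigma^2+1)/2\big)\le e^{\sigma^2/2+1}.
\]
In particular $\pr(X_w\ge\sigma^2+z)\le e^{-\sqrt L}/s_3$. So each $v\in R$ contributes a factor at most $e^{\sigma^2/2+1}$, and each middle child of $R$ contributes at most $1+1/s_3$. The number of middle children is a sum of independent Bernoulli variables with mean $|R|(t_1-t_2)\le|R|s_3$. Averaging over $T$ gives the remaining factor $e^{|R|}$.
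\end{proof}

\begin{proposition}\label{prop:gain}
Let $\chi=Cs_1^{-1}\exp(-\kappa\sigma^2-L^{\delta/5})$, for a large enough constant $C$. Then
\[
\E\big[Y(R)e^{-\kappa\Xi_R}\mid R\subseteq T\big]\le n^{-1}\exp(\ell^{0.86})\,\chi^{|R|-1}.
\]
\end{proposition}

\begin{proof}
Fix $\omega$, an overlap $S$ with $S\cap[k_1]=R$, and the ranks $b=(b_v)_{v\in S}$ of its vertices in $\omega'$. These ranks increase away from the root of $S$. Let $c_v$ be the number of children of $v$ in $S$, and let $R_1$ be the set of vertices of $S\setminus R$ whose parent is in $R$. Put
\[
R^*=\{v\in R:b_v\le n_0\},\qquad R_1^*=\{w\in R_1:w\text{ is middle and }b_w\le n_0\}.
\]

\smallskip\noindent\textbf{Step 1: the edges of $T'$ raise the penalty.}
For $v\in S\cap[n_0]$, let $X_v^\circ\le X_v$ be obtained from $X_v$ by replacing the indicators of edges of $T'$ with $0$. We claim that, if both pairs are good, $b_v\le n_0$, and $v$ is not bad for $\omega'$, then
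\begin{equation}\label{eq:shift}
X_v\ge X_v^\circ+\sigma^2-3-\gamma c_v .
\end{equation}
Consider the children $w$ of $v$ in $T'$ that appear in the sum $W_v$ for $\omega'$. Those in $S$ contribute at most $\gamma c_v$. For the others, $vw\notin T$ by the maximality of $S$. Condition (G2) for $\omega$ then shows that $w>n_0$ and $\varphi(w)=\phi_{H-v}(w)$. By monotonicity, this is at least the term of $w$ in $W_v$. The claim follows.

The vertices of $R\cup R_1$ with $b_v\le n_0$ form a subtree of $T'$ that contains the root. By (G5), at most $|R\cup R_1|/L^2$ of them are bad for $\omega'$. Recall that $\kappa\sqrt L=1$ and $\kappa\sigma^2\le\sqrt L$. From \eqref{eq:shift} we obtain
\begin{equation}\label{eq:weights}
e^{-\kappa\Xi_R}\le\Theta\prod_{v\in R}e^{-\kappa X_v^\circ}\prod_{w\in R_1^*}e^{-\1\{X_w^\circ\ge z+4\}},
\end{equation}
where
\[
\Theta=\Theta(S,b)=\exp\Big(-\kappa(\sigma^2-3)|R^*|+\gamma\sum_{v\in R\cup R_1}c_v+\frac{|R\cup R_1|}L\Big).
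\]
The term $\gamma c_w$ in $\Theta$ pays for those $w\in R_1^*$ with $\gamma c_w>1$, and the last term pays for all bad vertices.

\smallskip\noindent\textbf{Step 2: integrating over the edges at $S$.}
Given $S$ and $b$, the history $\omega'$ is specified by an order $\prec$ on $\Gamma=H-S$, the set $O$ of vertices of $\Gamma$ whose parent is in $S$, and the parents of all vertices of $\Gamma$. By (G1) for $\omega'$ and H\"older's inequality,
\[
m+|O|\le m+m^{7/8}(nL)^{1/8}\le n\ell^{-3/4}.
\]
Thus $(\prec,O)$ is allowed in $\Phi_m(\Gamma)$. The $|O|$ edges of $T'$ between $O$ and $S$ are not in $T$, so they are all present with probability $p^{|O|}$.

Condition on their presence and on $\Gamma$. Add the vertices of $S$ back one at a time, starting with those outside $[n_0]$, and reveal the edges from each new vertex to the current graph. Of the two goodness conditions, we now keep only the degree bounds, the event $\cV$, and (G3) for the current graph.

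When $v\in S\cap[n_0]$ is added, $\varphi$ is already known, and $X_v^\circ$ depends only on $\mathcal N_v$ and the newly revealed edges. At most $8\ell$ pairs at $v$ belong to $T\cup T'$. So $X_v^\circ$ has mean $o(1)$ and variance $\sigma^2+1-o(1)$, and
\[
\E e^{-2\kappa X_v^\circ}\le\exp\big(2\kappa^2(\sigma^2+1)+o(1)\big)\le C .
\]
By the Berry--Esseen theorem, its distribution function is within $O(\gamma)$ of that of a Gaussian with the same mean and variance. Since $z\sim(2-\delta/2)y_*$,
\begin{equation}\label{eq:tail}
\pr(X_v^\circ\ge z+4)\ge L^{-(1-\delta/4)^2/2-o(1)}\ge q:=L^{-1/2+\delta/5}.
\end{equation}
This is where we use that $y_3$ is smaller than $y_*$.

At each addition, apply the Cauchy--Schwarz inequality and Lemma \ref{lem:insert}. The conditional mean of $\Phi_m(H)^{-1}$ times the two products in \eqref{eq:weights}, on the events we kept, is then at most
\[
\frac{\exp(\ell^{-3/5}m)\,C^{|R|}(1-q/3)^{|R_1^*|}}{(pn^2)^m\,\Phi_m(\Gamma)} .
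\]
This bound does not depend on the remaining choices in $\omega'$. Place the phantoms at the ranks $b$. An orphan $w$ has $N(w)$ possible parents, and any other vertex has $D_w$. Summing $p^{|O|}$ over the remaining choices therefore gives at most $\Phi_m(\Gamma)/\prod_{v\in S\setminus\{1\}}(b_v-1)$. The factor $\Phi_m(\Gamma)$ cancels. The normalizing constants combine to
\[
\frac{m^2\,\pi\,p^{-(n-1)}\,n!\,(n+m-1)!\,p^n\,\Sh_m}{(pn^2)^m}\le\frac{m^2\,\Sh_m}n\Big(1+\frac mn\Big)^m\lambda^{-(m-1)}.
\]
Let $\mu=\exp(4\ell^{-3/5})/\lambda$. By Lemma \ref{lem:sh}, the contribution of $(S,b)$ to $\E[Y(R)e^{-\kappa\Xi_R}\mid\omega]$ is at most
\begin{equation}\label{eq:Sb}
\frac{2\exp(\ell^{0.85})}n\,C^{|R|}\,\Theta(S,b)\,(1-q/3)^{|R_1^*|}\prod_{v\in S\setminus\{1\}}\frac\mu{b_v-1}.
\end{equation}

\smallskip\noindent\textbf{Step 3: summing over $S$ and $b$.}
Given $R\subseteq T$, a particular extension $S$ is contained in $T$ with probability $\prod_{i\in S\setminus R}1/(i-1)$. We sum \eqref{eq:Sb} against these probabilities, and we drop the requirement that ranks be distinct.

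Let $f=f_\Lambda$, where now $\Lambda=\sqrt{2/\mu}=t-O(\ell^{2/5})$. Then $2\Lambda-t_1-a(1)\sim2s_1$. So $f$ is defined on $[0,t_1]\times[0,a(1)]$, and it is at most $\ell$ there.

Consider a vertex with ranks $i>k_1$ in $\omega$ and $j$ in $\omega'$. Let $g(i,j)$ be the total weight of the possible subtrees below it, where a descendant with ranks $i',j'$ has weight $\mu/((i'-1)(j'-1))$. Then
\[
g(i,j)\le\exp\Big(\mu\sum_{i'>i,\ j'>j}\frac{g(i',j')}{(i'-1)(j'-1)}\Big).
\]
The rank $i'$ corresponds to the interval of ages $[a(i'),a(i'-1)]$, of length $1/(i'-1)$. Backward induction and \eqref{eq:f} thus give $g(i,j)\le f(a(i),a(j))$.

For a vertex of $R_1$, the factor $\Theta$ adds the weight $e^{\gamma+1/L}$, and a further $e^\gamma$ for each of its children. This changes the bound $f$ to $e^{\gamma+1/L}f^{\exp(\gamma)}=(1+O(1/L))f$.

Now let $v\in R$ and $u=a(b_v)$. The children of $v$ in $R_1$, with everything below them, contribute a factor at most
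\[
\exp\Big(\big(1+O(1/L)\big)\big(\log f(t_1,u)-q\,\nu(u)/3\big)\Big)\le Cf(t_1,u)\,e^{-q\nu(u)/3},
\]
where $\nu(u)=\mu\int_{t_2}^{t_1}\int_{a(n_0)}^uf$ if $u\ge a(n_0)$, and $\nu(u)=0$ otherwise. If $u\ge t-s_2$, then $v\in R^*$, and by \eqref{eq:f} and \eqref{eq:near},
\[
\nu(u)=\log\frac{f(t_1,u)}{f(t_2,u)}-\log\frac{f(t_1,a(n_0))}{f(t_2,a(n_0))}\ge2\log\frac{s_3}{s_2}-O(1)=\delta y_*-O(1)\ge3\sqrt L .
\]
In that case $q\nu(u)/3\ge L^{\delta/5}$.

For $v\in R\setminus\{1\}$, we sum freely over $b_v\ge2$, treating the cases $u\ge t-s_2$ and $u<t-s_2$ separately. By \eqref{eq:f} and \eqref{eq:near}, the result is at most
\[
C\mu\,e^{-\kappa\sigma^2-L^{\delta/5}}\int_0^{a(1)}f(t_1,u)\,du+C\mu\int_0^{t-s_2+1}f(t_1,u)\,du
\le\frac C{s_1}e^{-\kappa\sigma^2-L^{\delta/5}}+\frac C{s_2}.
\]
This is at most $\chi$, because $\log(s_2/s_1)=\delta y_*/2\ge\kappa\sigma^2+L^{\delta/5}$. The root contributes at most $C\ell$, and the proposition follows.
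\end{proof}

\subsection{Proof of the impossibility result}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
We have $Y^{1-\kappa}\le\sum_RY(R)^{1-\kappa}$, and
\[
Y(R)^{1-\kappa}=\big(Y(R)e^{-\kappa\Xi_R}\big)^{1-\kappa}\big(e^{(1-\kappa)\Xi_R}\1_\cV\big)^\kappa .
\]
H\"older's inequality, Lemma \ref{lem:cost} and Proposition \ref{prop:gain} give
\[
\E Y^{1-\kappa}\le\big(n^{-1}\exp(\ell^{0.86})\big)^{1-\kappa}\,\ell\sum_R\pr(R\subseteq T)\,\alpha^{|R|-1},\qquad
\alpha=\chi^{1-\kappa}e^{\kappa(\sigma^2/2+2)}.
\]
Recall that $\log s_1=L/2+y_1$, $\sigma^2=L-2y_0$ and $\kappa^2\sigma^2\le1$. Therefore
\[
\alpha s_1\le C\exp\big(\kappa(y_0+y_1)-(1-\kappa)L^{\delta/5}\big)\to0,
\]
since $\kappa(y_0+y_1)=O(\sqrt{\log L})$.

Let $g(i)$ be the analogue of the sum over $R$ for trees rooted at $i\le k_1$. Then
\[
g(i)\le\exp\Big(\alpha\sum_{i<i'\le k_1}\frac{g(i')}{i'-1}\Big).
\]
As $\sum_{i'=2}^{k_1}1/(i'-1)\le5s_1$, backward induction gives $g(1)\le2$. By Markov's inequality, $Y\le n^{-1}\exp(\ell^{0.87})$ with high probability.

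For $v\in V$, let $\rho_H(v)$ be the posterior probability that the root is $v$ and the pair is good. If the true pair is good and \eqref{eq:Zlower} holds, then $\rho_H(\text{root})\le\ell(Y+Y_\infty)$. By Lemma \ref{lem:good} and \eqref{eq:large}, with high probability the true pair is good and
\[
\rho_H(\text{root})\le\theta:=n^{-1}\exp(\ell^{0.88}).
\]
Let $\mathcal K$ be any set of at most $n\exp(-\ell^{0.9})$ vertices, chosen on the basis of the observed graph. Conditioning on that graph,
\[
\pr(\text{root}\in\mathcal K)\le o(1)+\E\sum_{v\in\mathcal K}\rho_H(v)\1\{\rho_H(v)\le\theta\}\le o(1)+\exp(\ell^{0.88}-\ell^{0.9})\to0 .\qedhere
\]
\end{proof}

\section{A discussion of the critical window}\label{sec:disc}

The same competition fixes the constant $1/2$ in both directions. In \eqref{eq:zeta}, the error of the Gaussian approximation is about $\sqrt L\,e^{-2y^2/L}$, and it vanishes for $y$ above $y_*$. In \eqref{eq:tail} and the step that follows it, a quantity of the same form counts the conspicuous children in an overlap, and it diverges for $y$ below $y_*$.

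Theorem \ref{thm:main} does not determine the $o(1)$ term in the exponent, nor the width of the window in which the transition occurs. We expect the window to be much narrower than the correction term, but we have not proved this. It also remains to find the exact size of the smallest confidence sets above the threshold, which our results place between $n\exp(-(\log n)^{0.9})$ and $n$.

\end{document}
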